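\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\paragraph{Proof.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\TF}{TF}

\title{The Exact Range of Irreducibility for Moduli Spaces of Sheaves on
Birationally Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $S$ be a complex surface birationally ruled over a curve of genus
$g$, with fiber class $f$, and let $H$ be an ample divisor. We show that the
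moduli schemes of $H$-semistable torsion-free sheaves on $S$ are all
irreducible if and only if they are all normal, and that this happens exactly
when $H\cdot K_S<\max(g-1,0)\,H\cdot f$. For every other polarization of every
such surface we construct a stable vector bundle at which two components of its
moduli scheme meet.\bigskip
\end{abstract}

Let $M_{S,H}(r,c_1,c_2)$ be the moduli scheme of Gieseker semistable
torsion-free sheaves of rank $r$ and Chern classes $c_1\in\NS(S)$ and
$c_2\in\mathbf Z$ on a polarized smooth complex projective surface $(S,H)$, and
let $M^s_{S,H}(r,c_1,c_2)$ be its stable locus. By work of Gieseker, Li and
O'Grady these schemes are irreducible and normal once $c_2$ is large (see
\cite{HL}, Chapter 9). On a birationally ruled surface one can hope to do
without any bound on $c_2$. By such a surface we mean one equipped with a
morphism $\pi\colon S\to C$ onto a smooth curve, with general fiber
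$\mathbf P^1$. We write $f$ for the numerical class of a fiber. Walter
\cite{W1} proved that if $H\cdot(K_S+f)<0$, then all the nonempty moduli schemes
are irreducible and normal, with smooth stable locus.

Later results replace his hypothesis by $H\cdot K_S<0$, which still makes
semistable sheaves unobstructed. Under this hypothesis the method of Beauville
\cite{B} and Markman \cite{M} gives irreducibility when all semistable sheaves
are stable. Yoshioka \cite{Y} has recently deduced that the locus of
$\mu$-stable bundles is then always irreducible, and that on a geometrically
ruled surface so is the stack of all $\mu$-semistable sheaves. In the other
direction, Coskun and Huizenga \cite{CH} found disconnected moduli spaces of
rank $2$ for certain polarizations of very general blowups of $\mathbf P^2$.

In this paper we determine, for each of the three conclusions of Walter's
theorem, all the pairs $(S,H)$ for which it is true.

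\begin{theorem}\label{main}
Let $\pi\colon S\to C$ be a birationally ruled surface over a curve of genus
$g$, and let $H$ be an ample divisor on $S$. The following are equivalent.

(a)\quad $H\cdot K_S<\max(g-1,0)\,H\cdot f$.

(b)\quad Every nonempty $M_{S,H}(r,c_1,c_2)$ with $r\geq2$ is irreducible.

(c)\quad Every $M_{S,H}(r,c_1,c_2)$ with $r\geq2$ is normal.

\noindent Moreover, the schemes $M^s_{S,H}(r,c_1,c_2)$ with $r\geq 2$ are all
smooth if and only if $H\cdot K_S<0$.
\end{theorem}

So when $g\geq2$, irreducibility and normality persist in a range where the
stable loci can be singular. For example, let $S$ be geometrically ruled with
$g\geq2$, let $\sigma$ be a section of minimal self-intersection $-e$, and let
$H$ be proportional to $\sigma+bf$. Walter's condition is $2b-e>2g-1$,
Yoshioka's is $2b-e>2g-2$, and (a) is $2b-e>g-1$. All polarizations of this
surface satisfy (a) if and only if $e\geq g-1$. In general, all polarizations
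satisfy (a) if and only if $-K_S+\max(g-1,0)f$ is pseudo-effective.

We write $v=(r,c_1,c_2)$ for the numerical class of a sheaf, $\TF(v)$ for the
stack of torsion-free sheaves of class $v$, and $\cM(v)$ for the open substack
of $H$-semistable sheaves. We put $\chi(E,F)=\sum(-1)^i\dim\Ext^i(E,F)$. The
equivalence in Theorem \ref{main} comes from two propositions.

\begin{proposition}\label{irred}
If (a) holds and $r\geq2$, then $\cM(v)$ is either empty or an irreducible and
normal local complete intersection of dimension $-\chi(v,v)$.
\end{proposition}

\begin{proposition}\label{red}
If (a) fails, then there is an $H$-stable vector bundle of rank at least $2$ on
$S$ which lies on two distinct irreducible components of its moduli scheme.
\end{proposition}

For $g\geq1$ we prove Proposition \ref{irred} by showing that Walter's
prioritary sheaves are dense in $\cM(v)$. We stratify by the Harder--Narasimhan
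filtration on the generic fiber of $\pi$. Walter \cite{W2}, following
Str\o mme, used these strata to classify the components of $\TF(v)$ in rank $2$
on ruled surfaces without negative curves. What we add is a sharp bound for the
dimension of a stratum which meets $\cM(v)$, valid in all ranks and for
arbitrary singular fibers. Normality requires in addition a variant of
Hirschowitz's lemma on general bundles on a curve (\cite{RT}, Theorem 1.2). For
$g=0$ condition (a) is just $H\cdot K_S<0$. We include a proof in this case so
that the theorem is complete. It adapts Mukai's Chern class argument (see
\cite{KLS}, \S4, and \cite{B}, \cite{M}) to strictly semistable sheaves.

In Proposition \ref{red} the difficulty is to obtain stability for an arbitrary
$H$, and we do so by letting the rank grow. On rational surfaces we use sheaves
with $c_1=K_S$ and $\chi>0$, as Coskun and Huizenga did in rank $2$.

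\section{Proof of Irreducibility and Normality}

We write $K=K_S$ and set
$$
h=\frac{H}{H\cdot f},\qquad \mu(F)=\frac{h\cdot c_1(F)}{\rk F},\qquad
\delta=g-1-h\cdot K .
$$
For $g\geq1$, condition (a) says that $\delta>0$.

The versal deformation space of a sheaf $E$ is cut out in $\Ext^1(E,E)$ by at
most $\dim\Ext^2(E,E)$ equations (\cite{HL}, \S2.A). So every component of
$\TF(v)$ has dimension at least $-\chi(v,v)$. If the dimension at $E$ equals
$-\chi(v,v)$, then $\TF(v)$ is a local complete intersection at $E$, and it is
smooth there if and only if $\Ext^2(E,E)=0$.

We say that a torsion-free sheaf has {\em level} $a$ if its restriction to the
generic fiber of $\pi$ is a sum of copies of $\cO(a)$. This is an open
condition in families. Since $K\cdot f=-2$, sheaves $F$ and $F'$ of levels $a$
and $a'$ satisfy
\begin{equation}\label{van}
\Ext^2(F,F')=\Hom(F',F(K))^*=0\qquad\mbox{if } a\leq a'+1 .
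\end{equation}
Every torsion-free $E$ has a unique filtration
$0=E_0\subset E_1\subset\dots\subset E_k=E$ whose quotients $F_i=E_i/E_{i-1}$
are nonzero and torsion-free of levels $a_1>\dots>a_k$. We call it the {\em
relative filtration}, and we call $a_1-a_k$ the {\em width} of $E$. Restricting
maps $E\to E(K)$ to the generic fiber, one sees that
\begin{equation}\label{two}
\Ext^2(E,E)^*\cong\Hom(F_k,F_1(K))\qquad\mbox{if $E$ has width }2 .
\end{equation}
In the same way a sheaf of width at most $1$ is {\em prioritary}, meaning that
it is torsion-free and $\Ext^2(E,E(-\pi^*p))=0$ for all $p\in C$. We will use
Proposition 2 of \cite{W1}: for $r\geq2$ the prioritary sheaves of class $v$, if
there are any, form a smooth and irreducible open substack of $\TF(v)$.

We need three lemmas. The first is standard (cf.\ \cite{DLP}, \S1, and
\cite{W2}).

\begin{lemma}\label{filt}
Consider the stack of filtered sheaves $0=E_0\subset\dots\subset E_k=E$ whose
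quotients $F_i$ are torsion-free of given classes $v_i$ and satisfy
$\Ext^2(F_j,F_i)=0$ for $i<j$. Let $v$ be the class of $E$.

(i)\quad Its morphism to $\prod\TF(v_i)$ is smooth with irreducible fibers.

(ii)\quad At points where also $\Ext^2(F_i,F_i)=0$ for all $i$, it is smooth of
dimension $-\chi(v,v)+\sum_{i<j}\chi(v_i,v_j)$.
\end{lemma}

\pf We have $\Ext^2(F_j,E_{j-1})=0$. So in a family $R\Hom(F_j,E_{j-1})$ is
locally represented by a complex of vector bundles $W^0\to W^1$, and the
extensions of $F_j$ by $E_{j-1}$ form the stack $[W^1/W^0]$. This is smooth over
the base with irreducible fibers of dimension $-\chi(F_j,E_{j-1})$. Both
assertions follow by induction on $k$. \qed

\begin{lemma}\label{euler}
If $F$ and $F'$ have levels $a$ and $a-n$ with $n\geq1$, then
$$
-\frac{\chi(F,F')}{\rk F\,\rk F'}\ \geq\
(n-1)\bigl(\mu(F')-\mu(F)\bigr)+\binom n2\delta+\binom{n-1}2(g-1).
$$
\end{lemma}

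\pf After multiplication by the ranks, both sides are additive in $F$ and in
$F'$. A sheaf of level $a$ has a filtration with torsion-free quotients of rank
$1$ and level $a$. So we may assume $F=\cI_Z(D_1)$ and $F'=\cI_{Z'}(D_2)$ with
$Z$ and $Z'$ finite. Put $D=D_2-D_1$. Then
$\chi(F,F')=\chi(\cO(D))-\ell(Z)-\ell(Z')\leq\chi(\cO(D))$.

Express $S$ as an iterated blowup of a geometrically ruled surface over $C$,
and let the $e_k$ be the total transforms of the exceptional curves. There is a
rational class $s$ with $s^2=s\cdot e_k=0$ and $s\cdot f=1$, and we may write
$$
K\equiv-2s+(2g-2)f+\sum e_k,\qquad h\equiv s+bf-\sum\epsilon_ke_k,\qquad
D\equiv-ns+yf+\sum m_ke_k .
$$
The $m_k$ are integers. We have $0\leq\epsilon_k\leq1$ because $e_k$ and $f-e_k$
are classes of effective divisors. Now
$$
\delta=2b-\sum\epsilon_k-(g-1),\qquad h\cdot D=y-nb+\sum\epsilon_km_k,
$$
and Riemann--Roch gives $-\chi(\cO(D))=(n-1)(y+1-g)+\sum\binom{m_k}2$. Using
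$\binom{n-m}2-\binom m2=(n-1)(\frac n2-m)$, we can rewrite this as
\begin{align*}
-\chi(\cO(D))={}&(n-1)\,h\cdot D+\binom n2\delta+\binom{n-1}2(g-1)\\
&+\sum_k\left[(1-\epsilon_k)\binom{m_k}2+\epsilon_k\binom{n-m_k}2\right].
\end{align*}
The last sum is nonnegative since $\binom m2=\frac12m(m-1)\geq0$ for all
$m\in\mathbf Z$. \qed

\begin{lemma}\label{generic}
Suppose $g\geq1$. Let $X$ and $Y$ be nonzero sheaves of the same level with
$\mu(Y)-\mu(X)<g-1$. Then a general deformation $(X',Y')$ of the pair $(X,Y)$
has $\Hom(X',Y')=0$.
\end{lemma}

\pf If $T$ is nonzero of level $0$, then $\pi^*\pi_*T\to T$ is injective with
torsion cokernel. So Riemann--Roch on $C$ shows that
\begin{equation}\label{slope}
H^1(C,\pi_*T)=0\quad\Longrightarrow\quad\mu(T)\geq g-1 .
\end{equation}
We will also use that a generically surjective map of coherent sheaves on $C$ is
surjective on $H^1$.

By (\ref{van}) the pair $(X,Y)$ belongs to a complete family with smooth
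irreducible base. Over a dense open subset of the base the spaces $\Hom(X',Y')$
form a vector bundle. Suppose it is nonzero. Changing notation, let $(X,Y,\phi)$
be a general point of its total space. Near this point the cokernel of the
universal homomorphism is flat over the total space. Hence $\phi$ extends to any
first-order deformation of $(X,Y)$ as a map with flat cokernel.

Let $N$ and $I\neq0$ be the kernel and image of $\phi$, and let $Q$ be $Y/I$
modulo torsion. On the generic fiber $\phi$ is a constant matrix, so these
sheaves have the same level as $X$. Let $T\subset\sHom(X,Y)$ be the sheaf of
maps sending $N$ into $I$. It is nonzero of level $0$, and by linear algebra
$$
\rho\colon\ \pi_*\sEnd(X)\oplus\pi_*\sEnd(Y)\to\pi_*T,\qquad
(u,u')\mapsto u'\phi-\phi u,
$$
is generically surjective. We claim that $H^1(\rho)=0$. A \v Cech cocycle
$(u_{\alpha\beta},u'_{\alpha\beta})$ on an affine cover $\{C_\alpha\}$ of $C$
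defines a first-order deformation of $(X,Y)$ which is trivialized over each
$\pi^{-1}(C_\alpha)$. There the extension of $\phi$ has the form
$\phi+\varepsilon\psi_\alpha$, and
$\rho(u_{\alpha\beta},u'_{\alpha\beta})=\psi_\alpha-\psi_\beta$. As the cokernel
is flat, local sections of $N$ lift to the kernel of
$\phi+\varepsilon\psi_\alpha$. This means that $\psi_\alpha(N)\subset I$. So the
$\psi_\alpha$ are sections of $\pi_*T$, and the claim follows.

Therefore $H^1(\pi_*T)=0$, and $\mu(T)\geq g-1$ by (\ref{slope}). If $N=0$ or
$Q=0$, then $T$ has full rank in $\sHom(X,Y)$. This gives
$\mu(Y)-\mu(X)\geq g-1$, a contradiction. Otherwise $\pi_*T$ maps generically
onto both $\pi_*\sHom(N,I)$ and $\pi_*\sHom(I,Q)$. So (\ref{slope}) gives
$\mu(I)-\mu(N)\geq g-1$ and $\mu(Q)-\mu(I)\geq g-1$. Thus $\sHom(N,Q)$ has slope
at least $2g-2\geq g-1$. The map $\sHom(X,Y)\to\sHom(N,Q)$ is surjective outside
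a finite set, and $T$ has full rank in its kernel. We obtain the same
contradiction. \qed

\paragraph{Proof of Proposition \ref{irred} when $g\geq1$.}
Let $E$ be in $\cM(v)$, and let $r_i$, $\mu_i$ and $a_i$ be the ranks, slopes
and levels of the quotients $F_i$ of its relative filtration. There are
$a_i-a_j-1$ integers strictly between $a_j$ and $a_i$, so
$$
\sum_{i<j}r_ir_j(a_i-a_j-1)(\mu_j-\mu_i)
=\sum_{t\in\mathbf Z}\ \sum_{a_i>t>a_j}r_ir_j(\mu_j-\mu_i).
$$
Each nonempty inner sum equals $\rk E'\,\rk E''\,(\mu(E'')-\mu(E'))$, where $E'$
is the subsheaf of $E$ made up of the $F_i$ with $a_i>t$, and $E''$ is the
quotient made up of the $F_j$ with $a_j<t$. This is nonnegative because $E$ is
$\mu$-semistable. Lemma \ref{euler} now gives
\begin{equation}\label{codim}
c:=-\sum_{i<j}\chi(F_i,F_j)\ \geq\
\sum_{i<j}r_ir_j\left[\binom{a_i-a_j}2\delta+\binom{a_i-a_j-1}2(g-1)\right].
\end{equation}
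By (\ref{van}) and Lemma \ref{filt}, the relative filtrations with the same
numerical invariants as that of $E$ form a smooth stack of dimension
$-\chi(v,v)-c$. The images of countably many such stacks cover $\cM(v)$.

Since $\delta>0$, we have $c\geq1$ whenever the width is at least $2$. But all
components of $\cM(v)$ have dimension at least $-\chi(v,v)$. So the sheaves of
width at most $1$ are dense, and these are prioritary. By Walter's proposition
$\cM(v)$ is irreducible of dimension $-\chi(v,v)$. Hence it is a local complete
intersection.

By Serre's criterion it remains to show that the sheaves with
$\Ext^2(E,E)\neq0$ have codimension at least $2$. If $g=1$ there are none, since
$H\cdot K<0$ forces $\Hom(E,E(K))=0$. Let $g\geq2$. Sheaves of width at most $1$
have $\Ext^2(E,E)=0$, and for width at least $3$ inequality (\ref{codim}) gives
$c>g-1\geq1$. For width $2$ the sheaves $F_k$ and $F_1(K)$ have the same level.
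Semistability gives $\mu_1\leq\mu_k$, so
$$
\mu(F_1(K))-\mu(F_k)\leq h\cdot K<g-1 .
$$
By Lemmas \ref{filt}(i) and \ref{generic} and by (\ref{two}), we have
$\Ext^2(E,E)=0$ on a dense open substack of the corresponding stack of relative
filtrations. The complement has dimension at most
$-\chi(v,v)-c-1\leq-\chi(v,v)-2$. \qed

\paragraph{Proof of Proposition \ref{irred} when $g=0$.}
We work in the abelian category of semistable sheaves with the same reduced
Hilbert polynomial as $v$, and the word subobject refers to this category. Since
$H\cdot K<0$, all $\Ext^2$ groups between its objects vanish. So $\cM(v)$ is
smooth of dimension $-\chi(v,v)$. We show that it is connected by induction on
$r\geq1$.

Let $\cM_1$ and $\cM_2$ be connected components. Having a nonzero subobject of
rank at most $a$ is a closed condition. Let $a$ be the least integer for which
it holds on all of $\cM_1$ or on all of $\cM_2$, say on $\cM_1$. Take general
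sheaves $E_1\in\cM_1$ and $E_2\in\cM_2$. Neither has a nonzero subobject of rank
less than $a$, and $E_1$ has a stable subobject $A_0$ of rank $a$. Let $w$ be
its class. Every nonzero map from a semistable sheaf of class $w$ to $E_1$ or
$E_2$ is injective. Since $E_1$ is general, Lemma \ref{filt} shows that its
subobjects of class $w$ form a family of dimension at most
$\chi(w,v)-\chi(w,w)$.

Fix $n\gg0$. Consider pairs $(A,s)$, where $A$ is semistable of class $w$ and
$s\colon\cO(-nH)\to A$ factors through no proper subobject. These pairs have a
fine projective moduli scheme (\cite{LP}, Th\'eor\`eme 4.12; see also \cite{JS},
\S12.1). It is open in a vector bundle of rank $N=h^0(A(nH))$ over $\cM(w)$, so
it is smooth of dimension $N-\chi(w,w)$. Let $P$ be a connected component
containing a pair $(A_0,s)$. As $(A,s)$ varies in $P$, the complexes
$R\Hom(A,E_i)$ are represented by a complex of vector bundles $W_i^0\to W_i^1$
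on $P$ of virtual rank $e=\chi(w,v)$. By Grothendieck--Riemann--Roch the classes
$$
\gamma_k=c_k(W_i^1-W_i^0)\in H^{2k}(P,\mathbf Q)
$$
are the same for $i=1$ and $i=2$.

Let $p\colon\mathbf P(W_1^0)\to P$ be the bundle of lines, let
$\zeta=c_1(\cO(1))$, and let $Z$ be the zero scheme of $\cO(-1)\to p^*W^1_1$. A
point of $Z$ is a pair $(A,s)$ together with a nonzero map $A\to E_1$ up to
scalars. It is determined by a subobject $A\subset E_1$ and a line in
$H^0(A(nH))$. So $Z$ is nonempty of dimension at most
$e-\chi(w,w)+N-1=\dim P+e-1$, which is its expected dimension. Hence $[Z]$ is
the top Chern class of $p^*W_1^1(1)$, and $p_*(\zeta^j[Z])=\gamma_{j+1-e}$ for
$j\geq0$. Since $Z$ has positive degree with respect to an ample class of the
form $\zeta+p^*\lambda$, we get $\gamma_k\neq0$ for some $k>-e$.

If $\Hom(A,E_2)$ vanished for all $(A,s)\in P$, then $W_2^1/W_2^0$ would be a
vector bundle of rank $-e$, and all these $\gamma_k$ would vanish. So $E_2$ has
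a subobject $A$ which occurs in $P$. If $a=r$, then $P$ connects $E_1=A_0$ to
$E_2=A$. If $a<r$, then $E_1$ and $E_2$ specialize to $A_0\oplus E_1/A_0$ and
$A\oplus E_2/A$, and these lie in the same connected component by induction. In
both cases $\cM_1=\cM_2$. \qed

\section{Existence of Reducible Moduli Spaces}

Tensoring with a line bundle induces isomorphisms among the stacks $\TF(v)$, and
the stable sheaves form an open substack which is a $\mathbf G_m$-gerbe over
$M^s_{S,H}(v)$. So for Proposition \ref{red} it is enough to find a bundle which
lies on two components of $\TF(v)$ and has a stable twist. We start with three
lemmas for the case $g\geq1$.

\begin{lemma}\label{pullback}
Let $U$ be a semistable bundle on $C$ and $J$ an ample $\mathbf Q$-divisor on
$S$. Then $\pi^*U$ is $\mu_J$-semistable, and its saturated subsheaves of the
same $J$-slope are the pullbacks of the subbundles of $U$ of the same slope as
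$U$.
\end{lemma}

\pf A general curve in a large multiple of $J$ is smooth and finite over $C$, so
$\pi^*U$ is semistable on it (\cite{HL}, Lemma 3.2.2). This gives the first
assertion. Applying it to $J\pm\epsilon f$, we see that a saturated subsheaf $F$
of the same $J$-slope has $f\cdot c_1(F)=0$. On the generic fiber $F$ is thus a
constant subbundle of a trivial bundle. Being saturated, it is the pullback of a
subbundle of $U$. \qed

\begin{lemma}\label{twist}
Suppose $g\geq1$. Let $X\to Y$ be an injective map of locally free sheaves on
$S$ such that $\pi_*X\neq0$ and $H^0(Y\otimes\pi^*L)=0$ for all $L\in\Pic^0(C)$.
Then $H^1(X\otimes\pi^*L)\to H^1(Y\otimes\pi^*L)$ is nonzero for general
$L\in\Pic^0(C)$.
\end{lemma}

\pf Put $N=(\pi_*Y)^\vee\otimes\omega_C$ and $N'=(\pi_*X)^\vee\otimes\omega_C$.
The map $N\to N'$ is nonzero. By the Leray spectral sequence and Serre duality
it suffices to show that $H^0(N\otimes L)\to H^0(N'\otimes L)$ is nonzero for
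general $L$. We have $H^1(N\otimes L)=0$ for all $L$. So the spaces
$H^0(N\otimes L)$ form a vector bundle, and the condition is open in $L$.

We now use a special case of \cite{PP}, Proposition 2.13: if a coherent sheaf
$N$ on an abelian variety has $H^i(N\otimes L)=0$ for all $i>0$ and all
$L\in\Pic^0$, then $\bigoplus_LH^0(N\otimes L)\otimes L^{-1}\to N$ is
surjective. Embedding $C$ in its Jacobian, we see that the condition holds for
some $L$. \qed

\begin{lemma}\label{stable}
Suppose $g\geq1$. Let $\sigma$ be a section of $\pi$, let $\theta\geq0$ be a
divisor on $C$, and put $B=K-\pi^*\theta$. If $H\cdot B\geq0$, then there is a
vector bundle $E$ which has an $H$-stable twist by a line bundle, and which has
a filtration
\begin{equation}\label{three}
\cO\subset E'\subset E,\qquad E'/\cO\cong(\pi^*U)(-\sigma),\qquad
E/E'\cong\cO(B),
\end{equation}
where $U$ is a vector bundle on $C$, possibly zero.
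\end{lemma}

\pf Let $t=\deg\theta$. By Serre duality $\chi(\cO(B))=t+1-g$.

Suppose first that $H\cdot B=0$. Since $B\cdot f=-2$, the Hodge index theorem
gives $B^2<0$. So $\chi(\cO(-B))=B^2+1-g-t<0$, and there is a nonsplit extension
$0\to\cO\to E\to\cO(B)\to0$. Its only saturated subsheaf of rank $1$ and
nonnegative slope is $\cO$. For $L=\cO(-\pi^*p)$ with $p\in C$ we have
$\chi(L(B))-\chi(L)=t+2>0$. Hence $E\otimes L$ is Gieseker stable.

Now suppose $H\cdot B>0$. We will find a $\mu_H$-stable $E$. Choose a rational
$\epsilon>0$ such that $H'=H-\epsilon f$ is ample. Then $H'\cdot B>0$ as well.
Put $d(F)=H\cdot(c_1(F)-\frac12\rk(F)B)$, and define $d'$ in the same way using
$H'$. Thus
\begin{equation}\label{dd}
d(F)=d'(F)+\epsilon\,(f\cdot c_1(F)+\rk F).
\end{equation}
Let $u$ be the rational number with $H\cdot(uf-\sigma-\frac12B)=0$. Let
$\mathcal G$ be the class of bundles $(\pi^*U)(-\sigma)$ with $U$ zero or
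semistable of slope $u$. These have level $-1$ and $d=d'=0$, and Lemma
\ref{pullback} applies to them. We call $E$ {\em admissible} if it has a
filtration (\ref{three}) with $G:=E'/\cO$ in $\mathcal G$. Then $d(E)=d'(E)=0$.
The bundle $\cO\oplus\cO(B)$ is admissible.

\medskip\noindent{\em Step 1: some admissible bundle is $\mu_{H'}$-semistable.}
In this step slopes are taken with respect to $H'$. Let $m(E)\geq0$ be the
maximum of $d'$ on the subsheaves of $E$. The values of $d'$ form a discrete
set. So it is enough, given an admissible $E$ with $m:=m(E)>0$, to find an
admissible bundle with smaller maximum.

Let $P\subset E$ and $E\to Q$ be the first and last Harder--Narasimhan factors
of $E$ for slope stability. Then $P$ is locally free and $d'(P)>0>d'(Q)$. A
subsheaf $F\subset E$ with $d'(F)=m$ contains $P$ outside a finite set and maps
to zero in $Q$, for otherwise $F+P$ or $\ker(F\to Q)$ would have larger $d'$.
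Subsheaves of $E'$ have $d'\leq0$, and quotients of $E/\cO$ have $d'\geq0$. So
the maps $P\to\cO(B)$ and $\cO\to Q$ are nonzero.

Since $g\geq1$, there is a stable bundle $U_0$ of slope $u$ on $C$. Put
$G_0=(\pi^*U_0)(-\sigma)$. Lemma \ref{twist} applies to the maps
$$
G_0^\vee\to G_0^\vee\otimes Q^{\vee\vee}\qquad\mbox{and}\qquad
G_0(-B)\to G_0\otimes P^\vee .
$$
Indeed their sources have level $1$, and the required vanishing of $H^0$ follows
from semistability. Take $k>\rk E$ general elements $L_i\in\Pic^0(C)$ and put
$G_i=G_0\otimes\pi^*L_i$. We obtain classes
$$
\xi_i\in\Ext^1(G_i,\cO),\qquad\eta_i\in\Ext^1(\cO(B),G_i)
$$
whose images in $\Ext^1(G_i,Q^{\vee\vee})$ and $\Ext^1(P,G_i)$ are nonzero. Let
$G'=\bigoplus_{i=1}^kG_i$. The $U_0\otimes L_i$ are stable and pairwise
nonisomorphic. So by Lemma \ref{pullback} every subsheaf of $G'$ has $d'\leq0$,
and one with $d'=0$ has finite colength in a partial sum
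$G_I=\bigoplus_{i\in I}G_i$.

Pushing the $\xi_i$ forward along $\cO\to E$ and pulling the $\eta_i$ back along
$E\to\cO(B)$ gives extensions
$$
0\to E\to E_\xi\to G'\to0,\qquad 0\to G'\to E_\eta\to E\to0 .
$$
Both $E_\xi$ and $E_\eta$ are admissible with middle quotient $G\oplus G'$.

Let $F\subset E_\xi$ have $d'(F)\geq m$. Then $d'(F\cap E)=m$, and the image of
$F$ in $G'$ has finite colength in some $G_I$. Since $F\cap E$ maps to zero in
$Q$, the sheaf $F$ splits the induced extension of $G_I$ by $Q^{\vee\vee}$
outside a finite set. This is an extension of vector bundles, so it splits on
$S$. By the choice of the $\xi_i$ the set $I$ is empty. Thus $\rk F\leq\rk E$.

Let $F\subset E_\eta$ have $d'(F)\geq m$. Then $F\cap G'$ has finite colength in
some $G_I$, and the image of $F$ in $E$ contains $P$ outside a finite set. If
$i\notin I$, then $F$ splits the induced extension of $P$ by $G_i$ outside a
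finite set, hence on $S$. This contradicts the choice of $\eta_i$. Thus
$\rk F\geq\rk G'>\rk E$.

By (\ref{van}) and Lemma \ref{filt}(i), the admissible bundles with middle
quotient $G\oplus G'$ form an irreducible family. For each $s$, the existence of
a subsheaf of rank $s$ with $d'\geq m$ is a closed condition, by Grothendieck's
boundedness lemma (\cite{HL}, Lemma 1.7.9) and the properness of Quot schemes.
It fails at $E_\xi$ if $s>\rk E$ and at $E_\eta$ if $s\leq\rk E$. So the general
member of the family has maximum less than $m$.

\medskip\noindent{\em Step 2: stability.}
Let $E$ have the least rank among the $\mu_{H'}$-semistable admissible bundles.
We claim that $E$ is $\mu_H$-stable. Suppose that $F$ is a nonzero proper
saturated subsheaf with $d(F)\geq0$. There are three cases.

Suppose $F\cap\cO=0$ and $F\to\cO(B)$ is nonzero. On the generic fiber all the
summands of $F$ then have degree at most $-1$, and one has degree at most $-2$.
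So (\ref{dd}) gives $d(F)<d'(F)\leq0$, a contradiction.

Suppose $F\cap\cO=0$ and $F\subset E'$. Then $F$ embeds in $G$. As $F$ is
reflexive, Lemma \ref{pullback} shows that $F$ and $G/F$ are in $\mathcal G$.
Thus $E/F$ is admissible, and it is $\mu_{H'}$-semistable because $d'(F)=0$.
This contradicts minimality.

Suppose $F\cap\cO\neq0$, so that $\cO\subset F$. Let $F_G=(F\cap E')/\cO$, and
let $F_B$ be the image of $F$ in $\cO(B)$. We have
$d(F)=-\frac12H\cdot B+d(F_G)+d(F_B)\geq0$. This forces $d(F_G)=0$ and forces
$\cO(B)/F_B$ to have finite length. Since $F_G$ is saturated in $G$, both $F_G$
and $G/F_G$ are in $\mathcal G$. The torsion-free sheaf $E/F$ is an extension of
$\cO(B)/F_B$ by the locally free sheaf $G/F_G$, so $F_B=\cO(B)$. Thus $F$ is
admissible, and it is $\mu_{H'}$-semistable because $d'(F)=0$. This again
contradicts minimality. \qed

\paragraph{Proof of Proposition \ref{red} when $g\geq1$.}
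Choose $\theta\geq0$ of degree $g-1$. The failure of (a) means that
$H\cdot B\geq0$. Let $E$ be given by Lemma \ref{stable}, let $v$ be its class,
and let $G=E'/\cO$. The relative filtration of $E$ is (\ref{three}), with the
middle step omitted if $G=0$. Since $R\pi_*\cO(-\sigma)=0$, Serre duality gives
$$
\chi(\cO,G)=0,\qquad\chi(G,\cO(B))=\chi(G(\pi^*\theta))=0,\qquad
\chi(\cO,\cO(B))=\chi(\cO_C(\theta))=0 .
$$

Let $\mathcal Z\to\TF(v)$ be the relative scheme of flags of subsheaves having
the same numerical invariants as (\ref{three}). It is proper over $\TF(v)$. By
Lemma \ref{filt} it is smooth of dimension $-\chi(v,v)$ at the flag
(\ref{three}). Any flag in the fiber over $E$ agrees with (\ref{three}) on the
generic fiber of $\pi$, because the steps of a Harder--Narasimhan filtration are
determined by their ranks and degrees. Its terms are therefore contained in
those of (\ref{three}), and are equal to them since the Hilbert polynomials
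agree. Also $\Hom(\cO,E/\cO)=\Hom(E',E/E')=0$. So the fiber is one reduced
point, and $\mathcal Z$ is a closed substack of $\TF(v)$ in a neighborhood of
$E$.

By Lemma \ref{filt}(i) we can deform the filtered bundle $E$ so that
$\cO_C(\theta)$ is replaced by a general line bundle $M$ of degree $g-1$. By
(\ref{two}) the obstruction space of the deformed bundle is dual to
$H^0(C,M)=0$. Hence near $E$ the substack $\mathcal Z$ is an irreducible
component of $\TF(v)$, along which $\TF(v)$ is generically smooth.

Suppose it were the only component through $E$. Then near $E$ the stack $\TF(v)$
would be a generically reduced local complete intersection, hence reduced, hence
equal to $\mathcal Z$. So it would be smooth of dimension $-\chi(v,v)$ at $E$.
This is impossible because $\Ext^2(E,E)^*\cong H^0(\cO_C(\theta))\neq0$. \qed

\paragraph{Proof of Proposition \ref{red} when $g=0$.}
Here $\kappa:=H\cdot K\geq0$, and we write $\deg F=H\cdot c_1(F)$. Choose $n$
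such that $nH$ is very ample and $nH^2>\kappa$. The effective divisors of degree
at most $\kappa$ form a bounded family. Let $c\geq0$ bound its dimension. Take
an even integer $m>\kappa(c+n\kappa)$ and a set $Z$ of $m$ general points
$p_1,\dots,p_m$. No divisor of the family contains more than $c$ of them.

Since $H^2(\cO(-K))=0$, there is an extension
\begin{equation}\label{serre}
0\to\mathbf C^m\otimes\cO\to E\to\cI_Z(K)\to0
\end{equation}
whose local class at $p_i$ is a nonzero multiple of the $i$-th basis vector
$x_i$ of $\mathbf C^m$. The sheaf $E$ is locally free of rank $m+1$, and
$\chi(E)=1$.

\medskip\noindent{\em Step 1: $E$ has a stable twist.}
Let $F\subset E$ be saturated with $\mu(F)\geq\mu(E)$, and suppose that $F$ is
not contained in $\mathbf C^m\otimes\cO$. We show that $F=E$. The image of $F$
in $\cO(K)$ has finite colength in $\cO(K-D)$ for some $D\geq0$. The kernel $F'$
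is saturated in $\mathbf C^m\otimes\cO$, so it is locally free, say of rank $s$
and degree $-a\leq0$. We have
$$
\kappa-a-H\cdot D=\deg F\geq\kappa\,\frac{s+1}{m+1}\geq0 .
$$
Let $V\subset\mathbf C^m$ be the smallest subspace with $F'\subset V\otimes\cO$.
Then $V^*$ embeds in $H^0(F'^\vee)$. The bundle $F'^\vee$ is generically
generated by its sections, so its subsheaves have degree at most $a\leq\kappa$.
Hence $H^0(F'^\vee(-nH))=0$. On a general curve $\Gamma\in|nH|$ the bundle
$F'^\vee$ contains $\cO_\Gamma^s$ with colength $na$. Therefore
$$
\dim V\leq h^0(F'^\vee|_\Gamma)\leq s+na .
$$
On the other hand, let $p_i\notin D$. On a punctured neighborhood of $p_i$ the
sheaf $F$ splits the extension of $\cI_Z(K)$ by $(\mathbf C^m/V)\otimes\cO$
induced by (\ref{serre}). The resulting retraction onto
$(\mathbf C^m/V)\otimes\cO$ extends across $p_i$, so $x_i\in V$.

It follows that $\dim V\geq m-c$ and $s\geq m-c-n\kappa$. By the choice of $m$
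we get $\deg F>\kappa-1$. So $a=0$ and $D=0$. But then $V=\mathbf C^m$ and
$s=m$, and hence $F=E$.

If $\kappa>0$, this shows that $E$ is $\mu$-stable. If $\kappa=0$, it shows that
every proper saturated subsheaf of nonnegative degree lies in
$\mathbf C^m\otimes\cO$. Take $L=\cO(-mf)$. Then $\mathbf C^m\otimes L$ is
Gieseker semistable, and $\chi(\cI_Z(K)\otimes L)-\chi(L)=K\cdot L-m=m>0$. So
$E\otimes L$ is Gieseker stable.

\medskip\noindent{\em Step 2: $E$ deforms to sheaves with $H^2=0$.}
Dividing (\ref{serre}) by a hyperplane of $\mathbf C^m$ containing no $x_i$, we
obtain a rank $2$ bundle $\bar E$ and exact sequences
$$
0\to\cO^{m-1}\to E\to\bar E\to0,\qquad 0\to\cO\to\bar E\to\cI_Z(K)\to0 .
$$
The space $H^0(\bar E)$ is spanned by a section with finitely many zeros. So
every nonzero section of a nearby bundle has finitely many zeros, and exhibits
that bundle as an extension of some $\cI_{Z'}(K)$ by $\cO$ with $\ell(Z')=m$. By
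Lemma \ref{filt}(ii) these extensions form a stack of dimension
$-\chi(\bar E,\bar E)+1-m<-\chi(\bar E,\bar E)$. Hence a general deformation of
$\bar E$ has $H^0=0$. It has rank $2$ and determinant $K$, so it also has
$H^2=0$ by Serre duality. By (\ref{van}) we have $\Ext^2(\bar E,\cO)=0$. So Lemma
\ref{filt}(i) shows that $E$ deforms to extensions of such bundles by
$\cO^{m-1}$, and these have $H^2=0$.

\medskip\noindent{\em Step 3: $E$ deforms to sheaves with $H^0=0$.}
Dualizing (\ref{serre}) gives
$$
0\to\cO(-K)\to E^\vee\to\cI_{p_1}\oplus\dots\oplus\cI_{p_m}\to0 .
$$
A sheaf $G$ near $\cI_{p_1}\oplus\cI_{p_2}$ is $\mu$-semistable. If it has a
nonzero map to $\cO$, it is thus an extension of $\cI_W$ by $\cI_{W'}$ with
$\ell(W)+\ell(W')=2$. By Lemma \ref{filt}(ii) these extensions form stacks of
dimension $-\chi(G,G)-1$. So a general deformation $G$ has $\Hom(G,\cO)=0$. As
$m$ is even, $\bigoplus\cI_{p_i}$ also deforms to sheaves with no nonzero map to
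$\cO$. By (\ref{van}) and Lemma \ref{filt}(i), the bundle $E^\vee$ deforms to
locally free extensions of such sheaves by $\cO(-K)$. Since $H^0(\cO(K))=0$,
their duals are deformations of $E$ with $H^0=0$.

\medskip
If only one component of $\TF(v)$ passed through $E$, then by Steps 2 and 3 its
general member would have $H^0=H^2=0$. This contradicts $\chi(E)=1$. \qed

\paragraph{Proof of Theorem \ref{main}.}
We have $\cM(v)=[R/\mathrm{GL}_N]$ for an open subscheme $R$ of a Quot scheme,
and $M_{S,H}(v)$ is a good quotient of $R$ (\cite{HL}, \S4.3). If (a) holds and
$R$ is nonempty, then $R$ is irreducible and normal by Proposition \ref{irred},
and so is its quotient. Thus (a) implies (b) and (c). If (a) fails, then
Proposition \ref{red} gives a moduli scheme with two components through one
stable point. This scheme is neither irreducible nor normal, and its stable
locus is singular.

If $H\cdot K<0$, then $\Ext^2(E,E)=0$ for every stable $E$, so all the stable
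loci are smooth. It remains to find a singular stable point when (a) holds and
$H\cdot K\geq0$. In that case $g\geq2$, and we apply Lemma \ref{stable} with
$\theta=0$. By (\ref{two}) the resulting stable bundle has obstruction space
dual to $\Hom(\cO(K),\cO(K))\neq0$. Its stack $\cM(v)$ has dimension
$-\chi(v,v)$ by Proposition \ref{irred}. So the bundle is a singular point of
$\cM(v)$, and therefore of $M^s_{S,H}(v)$. \qed

\end{document}
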